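\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Elliptic equations with critical Trudinger--Moser growth]
{Infinitely many sign-changing solutions for elliptic equations with critical Trudinger--Moser growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for
$-\Delta_N u=\lambda |u|^{N-2}u\,\exp(|u|^{N/(N-1)}+|u|^{\beta})$
has sign-changing solutions of arbitrarily large energy on every smooth bounded domain of $\R^N$, $N\ge2$, for every $\lambda>0$ and $\frac1{N-1}<\beta<\frac N{N-1}$.
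This is the counterpart of the Devillanova--Solimini theorem for the borderline Sobolev embedding.
It rests on a uniform bound for solutions of subcritical approximations, which in the plane is false for $\beta\le1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of infinitely many solutions to elliptic equations whose nonlinearity has critical exponential growth. Such equations belong to the borderline Sobolev space $W^{1,N}_0$. There the Trudinger--Moser inequality takes the place of the Sobolev inequality and, like it, gives an embedding which is not compact.

Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\ge2$, and put $N'=\frac N{N-1}$. We consider
\begin{equation}\label{eq-main}
\left\{\begin{array}{ll}-\Delta_N u=f(u)&\quad\text{in }\Omega,\\ u=0&\quad\text{on }\partial\Omega,\end{array}\right.
\end{equation}
where $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$. The model nonlinearity is
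\begin{equation}\label{eq-model}
f(t)=\lambda|t|^{N-2}t\,e^{|t|^{N'}+|t|^\beta},\qquad \lambda>0,\quad 0<\beta<N'.
\end{equation}
For $N=2$ the equation reads $-\Delta u=\lambda ue^{u^2+|u|^\beta}$. It is the planar analogue of the Brezis--Nirenberg problem \cite{BN},
\begin{equation}\label{eq-BN}
-\Delta u=|u|^{2^*-2}u+\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\qquad 2^*=\tfrac{2N}{N-2},\quad N\ge3.
\end{equation}

Devillanova and Solimini \cite{DS} proved that \eqref{eq-BN} has infinitely many solutions on every domain when $N\ge7$ and $\lambda>0$. Schechter and Zou \cite{SZ} showed that infinitely many of them change sign. The idea of \cite{DS} is to give up the Palais--Smale condition and to work with exact solutions of subcritical problems. A local Pohozaev identity near the slowest bubble shows that these solutions cannot concentrate. Cao, Peng and Yan \cite{CPY} carried this over to the $p$-Laplacian for $N>p^2+p$, and Choi and Seok \cite{CS} to the spectral fractional Laplacian $(-\Delta)^s$ for $N>6s$. See also \cite{BBD} for mixed local--nonlocal operators. All these results concern nonlinearities of power growth.

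Much less is known about \eqref{eq-main}. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_N$. Adimurthi \cite{A} found a positive solution for $0<\lambda<\lambda_1$. For problems of this kind, de Figueiredo, Miyagaki and Ruf \cite{FMR} and Yang and Perera \cite{YP} obtained solutions above the first eigenvalue, and \cite{YP} gives a finite number of solutions for $\lambda$ near an eigenvalue. For $N=2$, $1<\beta<2$ and $\lambda<\lambda_1$, Adimurthi and Yadava \cite{AY1} proved in 1990 that there is one pair of sign-changing solutions on a general domain, and that there are infinitely many radial ones on a disc. In \cite{AY2} they showed that for $\beta\le1$ and small $\lambda$ the disc carries no radial sign-changing solution. Thus $\beta>1$ plays the role which $N\ge7$ plays for \eqref{eq-BN}. Grossi, Mancini, Naimen and Pistoia \cite{GMNP} confirmed this picture on general domains by constructing sign-changing solutions which blow up as $\beta\downarrow1$.

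To our knowledge, it has remained open whether \eqref{eq-main}--\eqref{eq-model} has infinitely many solutions on a domain without symmetry, even for $N=2$. The Palais--Smale condition fails \cite{AP}. The fine blow-up theory of Druet \cite{D} and Druet and Thizy \cite{DT} deals with positive solutions in the plane.

We answer the question for all $N\ge2$ and all $\lambda>0$. Put $F(t)=\int_0^tf$, and assume the following.
\begin{itemize}
\item[(f0)] $f$ is continuous and odd, $f\ge0$ on $[0,\infty)$, and $f(t)=O(t^{N-1})$ as $t\to0^+$.
\item[(f1)] $\displaystyle 0<\liminf_{t\to+\infty}\frac{f(t)}{t^{1/(N-1)}F(t)}\le\limsup_{t\to+\infty}\frac{f(t)}{t^{1/(N-1)}F(t)}<\infty$.
\item[(f2)] $\displaystyle \lim_{t\to+\infty}\frac{N'F(t)\log F(t)-tf(t)}{f(t)}=+\infty$.
\end{itemize}
Condition (f1) implies that $\log F(t)$ is comparable to $t^{N'}$, so the growth is critical. The energy of $u\in W^{1,N}_0(\Omega)$ is
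\[
I(u)=\frac1N\int_\Omega|\nabla u|^N-\int_\Omega F(u).
\]

\begin{thm}\label{thm-main}
Let $N\ge2$ and assume \emph{(f0)--(f2)}. Then \eqref{eq-main} has a sequence of sign-changing solutions $u_k\in C^1(\overline\Omega)$ with $I(u_k)\to+\infty$. In particular, this holds for \eqref{eq-model} whenever $\lambda>0$ and $\frac1{N-1}<\beta<\frac N{N-1}$.
\end{thm}

Condition (f2) is the exponential form of the restrictions on the dimension quoted above. Indeed, for the nonlinearity of \eqref{eq-BN} the quotient $(2^*F-tf)/f$ tends to $+\infty$ exactly when $N>6$. The corresponding quotients in \cite{CPY} and \cite{CS} do so exactly when $N>p^2+p$ and $N>6s$.

As in \cite{DS,CS}, we pass through subcritical problems. For large $\tau$ let $F_\tau=F$ on $[-\tau,\tau]$, and let
\begin{equation}\label{eq-Ftau}
F_\tau(t)=F(\tau)\exp\left(\frac{f(\tau)}{F(\tau)}\int_\tau^{|t|}\Big(\frac s\tau\Big)^{1/N}ds\right)\qquad\text{for }|t|>\tau.
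\end{equation}
Then $F_\tau\in C^1(\R)$. We put $f_\tau=F_\tau'$ and consider
\begin{equation}\label{eq-sub}
\left\{\begin{array}{ll}-\Delta_N u=f_\tau(u)&\quad\text{in }\Omega,\\ u=0&\quad\text{on }\partial\Omega.\end{array}\right.
\end{equation}
This problem is subcritical because $1+\frac1N<N'$. We denote its energy by $I_\tau$. The value $\tau=\infty$ stands for \eqref{eq-main}.

\begin{thm}\label{thm-bound}
Assume \emph{(f0)--(f2)}. Let $\tau_n\to\infty$, where $\tau_n=\infty$ is allowed. Let $u_n$ be a solution of \eqref{eq-sub} with $\tau=\tau_n$, and suppose that $\sup_nI_{\tau_n}(u_n)<\infty$. Then $\{u_n\}$ is bounded in $L^\infty(\Omega)$. Consequently $u_n$ solves \eqref{eq-main} for large $n$, and a subsequence converges in $C^1(\overline\Omega)$.
\end{thm}

No assumption is made on the sign of $u_n$ or on the size of the energy bound. For $N=2$ the range $\beta>1$ in Theorem \ref{thm-bound} is optimal; see Remark \ref{rem-sharp}. Our results do not cover $\beta\le\frac1{N-1}$, and in particular they do not cover the unperturbed equation $-\Delta u=\lambda ue^{u^2}$.

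The proof of Theorem \ref{thm-bound} keeps the principle of \cite{DS,CS}: a local Pohozaev identity compares the gain coming from the lower order term with the interaction between the slowest bubble and the weak limit. One step has to be changed. For the $N$-Laplacian the gradient term drops out of the interior part of the Pohozaev identity, so the identity on a single ball says nothing about the energy of a bubble. We therefore integrate it over all radii below a suitable scale. This produces the quantity $\int F\log F$ with the sharp constant. The argument needs no bubble decomposition and no classification of limit profiles.

Several of the tools are adapted from elsewhere. The selection of bubbling points follows the scheme of \cite{D}. The family of balls over which we integrate is a simple version of the constructions of Jerrard \cite{J} and Sandier \cite{Sa}. The comparison estimates go back to Boccardo and Gallou\"et \cite{BG} and to Brezis and Merle \cite{BM}. For the use of invariant cones to find sign-changing solutions, see Bartsch and Liu \cite{BL} and \cite{SZ}.

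Section 2 collects the properties of $f_\tau$ and some basic lemmas. Section 3 sets up the proof of Theorem \ref{thm-bound} and explains its plan. The estimates are proved in Sections 4 and 5, and both theorems are completed in Section 6. The three appendices contain the selection of the bubbling points, a deformation lemma, and the local Pohozaev inequality.

\bigskip
\noindent\textbf{Notations.}

\smallskip
\noindent - $W=W^{1,N}_0(\Omega)$ and $\|u\|=\|\nabla u\|_{L^N(\Omega)}$. Functions in $W$ are extended by zero to $\R^N$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$.

\noindent - A solution is a weak solution in $W$.

\noindent - $u^\pm=\max\{\pm u,0\}$, and $T_\ell(t)=\max\{-\ell,\min\{t,\ell\}\}$.

\noindent - $B(a,\rho)$ is an open ball, $|A|$ is the Lebesgue measure of $A$, and $\nu$ is the outer unit normal of $\partial\Omega$.

\noindent - $C$ and $c$ are positive constants whose values may change. Unless stated otherwise, they do not depend on $\tau$ or $n$.

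\section{Functional framework and preliminaries}

\subsection{The nonlinearities}
We first check that \eqref{eq-model} satisfies our hypotheses. Condition (f0) is clear. Put $h=\log f$ on $(0,\infty)$. Since $h''/(h')^2=O(t^{-N'})$, integration by parts gives $F=(f/h')(1+O(t^{-N'}))$ as $t\to\infty$. Hence
\[
\frac{tf(t)}{F(t)}=N't^{N'}+\beta t^\beta+O(1),\qquad \log F(t)=t^{N'}+t^\beta+O(\log t).
\]
So (f1) holds, and the quotient in (f2) is asymptotic to $(1-\beta/N')\,t^{\beta-1/(N-1)}$. Therefore (f2) holds if and only if $\beta>\frac1{N-1}$.

We return to a general $f$ and write $G_\tau=f_\tau/F_\tau=(\log F_\tau)'$.

\begin{lem}\label{lem-f}
There are $t_0\ge1$ and $C>0$ such that the following hold for all $\tau\in[t_0,\infty]$.
\begin{itemize}
\item[(i)] For $t\ge t_0$ we have $F_\tau(t)\ge1$, $G_\tau(t)\ge1$ and
\[
C^{-1}t^{1/N}\le G_\tau(t)\le Ct^{1/(N-1)},\qquad G_\tau(s)\le CG_\tau(t)\quad\text{if }t_0\le s\le2t.
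\]
\item[(ii)] For $t\ge0$ we have
\[
0\le f_\tau(t)\le Ct^{N-1}e^{Ct^{N'}},\qquad F_\tau(t)\ge t^{N+1}-C,\qquad 2NF_\tau(t)\le tf_\tau(t)+C.
\]
\item[(iii)] For every $M>0$ there is $t_M$ such that
\[
N'F_\tau(t)\log F_\tau(t)-tf_\tau(t)\ge Mf_\tau(t)\qquad\text{whenever }t,\tau\ge t_M.
\]
\end{itemize}
\end{lem}

\begin{proof}
For $t>\tau$ we have $G_\tau(t)=G_\infty(\tau)(t/\tau)^{1/N}$. So by (f1), for large $t$ and $\tau$, the function $G_\tau(t)$ lies between two fixed positive multiples of $t^{1/N}\min\{t,\tau\}^{\frac1{N(N-1)}}$. This gives (i). Part (ii) follows from (f0), (i), and integration of the bounds for $G_\tau$.

For (iii), put $\phi=N'\log F_\tau-(t+M)G_\tau$. By (f2) there is $t_M\ge\max\{t_0,(N-1)M\}$ such that $\phi\ge0$ on $[t_M,\tau]$. For $t>\tau\ge t_M$ we have $G_\tau'=G_\tau/(Nt)$, and hence
\[
\phi'(t)=\frac1N\Big(\frac1{N-1}-\frac Mt\Big)G_\tau(t)\ge0.
\]
Thus $\phi\ge0$ on $[t_M,\infty)$, which is (iii).
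\end{proof}

From now on $\tau\ge t_0$.

\subsection{The Trudinger--Moser inequality and regularity}
We use the following known results.

\smallskip
\noindent(P1) (Trudinger \cite{T1}, Moser \cite{M}.) There is $\alpha_N>0$ such that $\int_\Omega e^{\alpha_N|u|^{N'}}\le C$ whenever $\|u\|\le1$. Moreover, $e^{|u|^{N'}}\in L^q(\Omega)$ for every $u\in W$ and every $q<\infty$.

\smallskip
\noindent(P2) (Ladyzhenskaya and Ural'tseva \cite{LU}, Lieberman \cite{L}.) For $g\in L^2(\Omega)$ the unique solution $v\in W$ of $-\Delta_Nv=g$ is bounded, and $v\ge0$ if $g\ge0$. If $|g|\le A$, then $\|v\|_{C^{1,\alpha}(\overline\Omega)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $A$, $N$ and $\Omega$.

\smallskip
\noindent(P3) (Weak Harnack inequality \cite{T2}.) If $z\ge0$ is Lipschitz and $-\Delta_Nz\ge-A$ weakly in $B(0,1)$, with $A\ge0$, then
\[
\int_{B(0,1/2)}z\le C(N)\big(z(0)+A^{1/(N-1)}\big).
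\]

By (P1) and (P2), every solution of \eqref{eq-sub} belongs to $C^1(\overline\Omega)$. If $\tau<\infty$ and $u_j\rightharpoonup u$ in $W$, then (P1) and Vitali's theorem give
\begin{equation}\label{eq-weak}
f_\tau(u_j)\to f_\tau(u)\quad\text{and}\quad F_\tau(u_j)\to F_\tau(u)\qquad\text{in }L^2(\Omega).
\end{equation}
In particular $I_\tau\in C^1(W)$. Since $N\ge2$, we also have
\begin{equation}\label{eq-mono}
(|\xi|^{N-2}\xi-|\zeta|^{N-2}\zeta)\cdot(\xi-\zeta)\ge2^{2-N}|\xi-\zeta|^N\qquad\text{for }\xi,\zeta\in\R^N.
\end{equation}

\subsection{Basic lemmas}

\begin{lem}\label{lem-energy}
If $u$ solves \eqref{eq-sub} and $I_\tau(u)\le E$, then
\[
\|u\|^N=\int_\Omega uf_\tau(u)\le2NE+C.
\]
\end{lem}

\begin{proof}
Testing with $u$ gives the equality. Lemma \ref{lem-f}(ii) then gives $I_\tau(u)\ge\frac1{2N}\|u\|^N-C$.
\end{proof}

\begin{lem}\label{lem-compare}
Let $u,v\in W$ solve $-\Delta_Nu=g_1$ and $-\Delta_Nv=g_2$ with $g_1,g_2\in L^2(\Omega)$. Put $w=u-v$, and suppose that $\|g_1-g_2\|_1\le Q$ with $Q>0$. Then
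\[
\|T_\ell(w)\|^N\le C\ell Q\quad\text{for all }\ell>0,\qquad |\{|w|\ge1\}|\le C\exp\big(-cQ^{-1/(N-1)}\big).
\]
\end{lem}

\begin{proof}
For the first estimate, test the difference of the two equations with $T_\ell(w)$ and use \eqref{eq-mono}. For the second, apply (P1) to $T_1(w)/(CQ)^{1/N}$. On $\{|w|\ge1\}$ the integrand equals $\exp(\alpha_N(CQ)^{-1/(N-1)})$.
\end{proof}

The next lemma replaces the concentration compactness principle. It says that $F_\tau(u)$ can be large only near a bounded number of points, which we call bubbling points. It is proved in Appendix A.

\begin{lem}\label{lem-points}
Let $u\ne0$ solve \eqref{eq-sub}. Then there is a nonempty set $S\subset\Omega$ with at most $1+C\|u\|^N$ points such that
\[
F_\tau(u(x))\dist(x,S)^N\le C\qquad\text{for all }x\in\Omega.
\]
The constant $C$ is independent of $u$ and $\tau$.
\end{lem}

\section{Setting and plan of the proof of Theorem \ref{thm-bound}}

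Let $\{u_n\}$ be as in Theorem \ref{thm-bound}, and write $f_n,F_n,G_n$ for $f_{\tau_n},F_{\tau_n},G_{\tau_n}$. By Lemma \ref{lem-energy} and Lemma \ref{lem-f}(ii),
\begin{equation}\label{eq-bounded}
\|u_n\|^N+\int_\Omega u_nf_n(u_n)+\int_\Omega F_n(u_n)\le C.
\end{equation}
We argue by contradiction. After passing to a subsequence, we assume that
\[
\|u_n\|_\infty\to\infty,\qquad u_n\rightharpoonup u_0\ \text{ in }W,\qquad u_n\to u_0\ \text{ a.e. in }\Omega.
\]

\begin{lem}\label{lem-limit}
We have $f_n(u_n)\to f(u_0)$ in $L^1(\Omega)$, and $u_0$ solves \eqref{eq-main}. In particular $u_0$ is bounded.
\end{lem}

\begin{proof}
We have $f_n(u_n)\to f(u_0)$ a.e. By \eqref{eq-bounded}, $\int_{\{|u_n|>L\}}|f_n(u_n)|\le C/L$ for all $L>0$. So the convergence holds in $L^1$ by Vitali's theorem. By (P1), $f(u_0)\in L^2(\Omega)$. Let $v\in W$ solve $-\Delta_Nv=f(u_0)$. Lemma \ref{lem-compare} gives $T_1(u_n-v)\to0$ in $W$, so $u_0=v$.
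\end{proof}

Fix $K=\max\{t_0,\|u_0\|_\infty+2\}$ and define
\begin{equation}\label{eq-Q}
\Sigma_n=\{x\in\Omega:|u_n(x)|>K\},\qquad Q_n=\int_{\Sigma_n}|f_n(u_n)|.
\end{equation}
For large $n$ the open set $\Sigma_n$ is nonempty, so $Q_n>0$. Let $S_n$ be the set given by Lemma \ref{lem-points} for $u_n$, and put $d_n=\dist(\cdot,S_n)$. The number of points of $S_n$ is bounded, and
\begin{equation}\label{eq-pointwise}
N\log\frac1{d_n}\ge\log F_n(u_n)-C\qquad\text{on }\Sigma_n.
\end{equation}
Our goal is the inequality
\begin{equation}\label{eq-goal}
\int_{\Sigma_n}\Big(N'F_n(u_n)\log F_n(u_n)-u_nf_n(u_n)\Big)\le CQ_n,
\end{equation}
which will contradict Lemma \ref{lem-f}(iii).

The following picture explains the role of $Q_n$; it is not used in the proofs. A bubble of height $\gamma$ contributes about $1/\gamma$ to $Q_n$. So $Q_n$ is governed by the lowest bubble, which is the one that concentrates most slowly. It measures the interaction of that bubble with $u_0$, and it corresponds to the boundary terms of the Pohozaev identity in \cite{DS,CS}.

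In Section 4 we split $u_n$ into a part bounded in $C^1$ and a part controlled by $Q_n$. In Section 5 we estimate the energy in the region $\{d_n<2Q_n\}$ twice: from above by $\int_{\Sigma_n}u_nf_n(u_n)$, and from below by the local Pohozaev inequality. Together with \eqref{eq-pointwise}, the two estimates give \eqref{eq-goal}.

\section{A refined splitting estimate}

\begin{prop}\label{prop-split}
We have $Q_n\to0$. For large $n$,
\begin{equation}\label{eq-measure}
|\Sigma_n|\le C\exp\big(-cQ_n^{-1/(N-1)}\big),
\end{equation}
and for every measurable set $A\subset\Omega$,
\begin{equation}\label{eq-outside}
\int_{A\setminus\Sigma_n}|\nabla u_n|^N\le C(|A|+Q_n).
\end{equation}
\end{prop}

\begin{proof}
Let $h_n=f_n(u_n)$ on $\Omega\setminus\Sigma_n$ and $h_n=0$ on $\Sigma_n$. These functions are uniformly bounded. Since $K>\|u_0\|_\infty$, they converge to $f(u_0)$ a.e., and hence in $L^1$. By Lemma \ref{lem-limit},
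\[
Q_n=\|f_n(u_n)-h_n\|_1\to0.
\]
Let $v_n\in W$ solve $-\Delta_Nv_n=h_n$, and put $w_n=u_n-v_n$. By (P2), $\{v_n\}$ is bounded in $C^{1,\alpha}(\overline\Omega)$. By Lemma \ref{lem-compare}, $T_1(v_n-u_0)\to0$ in $W$. Hence $v_n\to u_0$ uniformly, and $|v_n|\le K-1$ for large $n$. It follows that
\[
|w_n|\ge1\ \text{ on }\Sigma_n,\qquad |w_n|<2K\ \text{ on }\Omega\setminus\Sigma_n.
\]
Now apply Lemma \ref{lem-compare} to $u_n$ and $v_n$. Its second estimate gives \eqref{eq-measure}. Its first estimate gives
\[
\int_{A\setminus\Sigma_n}|\nabla u_n|^N\le C\int_A|\nabla v_n|^N+C\|T_{2K}(w_n)\|^N\le C(|A|+Q_n).\qedhere
\]
\end{proof}

As a consequence, almost all of $Q_n$ is carried by very large values of $|u_n|$. Put
\[
L_n=Q_n^{-\frac1{3(N-1)}},\qquad \Sigma_n'=\{K<|u_n|\le L_n\},\qquad \Sigma_n''=\{|u_n|>L_n\}.
\]
Then $L_n\to\infty$, and $\Sigma_n=\Sigma_n'\cup\Sigma_n''$ for large $n$.

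\begin{lem}\label{lem-high}
As $n\to\infty$,
\[
\int_{\Sigma_n'}u_nf_n(u_n)=o(Q_n^2),\qquad \int_{\Sigma_n''}|f_n(u_n)|=(1+o(1))Q_n,
\]
and
\[
\log\frac1{Q_n}\int_{\Sigma_n}F_n(u_n)=o(Q_n).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem-f}(ii), \eqref{eq-measure} and $N'\le2$,
\[
\int_{\Sigma_n'}u_nf_n(u_n)\le C\exp(CL_n^2-cL_n^3).
\]
This decays faster than any power of $Q_n$, which proves the first claim. On $\Sigma_n$ we have $F_n(u_n)\le|f_n(u_n)|\le u_nf_n(u_n)$, so the second claim follows. On $\Sigma_n''$, Lemma \ref{lem-f}(i) gives $F_n(u_n)\le CL_n^{-1/N}|f_n(u_n)|$. Hence
\[
\int_{\Sigma_n}F_n(u_n)\le o(Q_n^2)+CL_n^{-1/N}Q_n.
\]
Since $L_n^{-1/N}$ is a positive power of $Q_n$, the third claim follows.
\end{proof}

\section{Integral estimates near the bubbling points}

We begin with the upper bound.

\begin{prop}\label{prop-upper}
Let $U_n=\{x\in\Omega:d_n(x)<2Q_n\}$. For large $n$,
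\[
\int_{U_n}|\nabla u_n|^N\le\int_{\Sigma_n}u_nf_n(u_n)+CQ_n,\qquad \int_{U_n}F_n(u_n)\le CQ_n.
\]
\end{prop}

\begin{proof}
The number of bubbling points is bounded, so $|U_n|\le CQ_n^N\le CQ_n$. Testing the equation with $u_n-T_K(u_n)$ gives
\[
\int_{\Sigma_n}|\nabla u_n|^N=\int_{\Sigma_n}(|u_n|-K)|f_n(u_n)|\le\int_{\Sigma_n}u_nf_n(u_n).
\]
Adding \eqref{eq-outside} with $A=U_n$ proves the first inequality. The second holds because $F_n(u_n)\le|f_n(u_n)|$ on $\Sigma_n$ and $F_n(u_n)\le C$ elsewhere.
\end{proof}

For a solution $u$ of \eqref{eq-sub}, put
\begin{equation}\label{eq-e}
e(u)=\frac1{N'}|\nabla u|^N+F_\tau(u)\ \text{ on }\overline\Omega,\qquad e(u)=0\ \text{ outside }\overline\Omega.
\end{equation}
We call a ball $B=B(a,\rho)$ \emph{admissible} if $(x-a)\cdot\nu(x)\le0$ for all $x\in\partial\Omega\cap B$. Lemma \ref{lem-poho} in Appendix C states that
\begin{equation}\label{eq-poho}
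N\int_BF_\tau(u)\le\rho\int_{\partial B}e(u)\,dS\qquad\text{for every admissible ball }B.
\end{equation}

Balls contained in $\Omega$ are admissible. Near the boundary we move the center outside the domain, as in \cite{DS,CS}. To keep the sharp constant, we move it only by a distance of order $\rho^2$. Precisely, there are $\Lambda\ge1$ and $r_0\in(0,\frac1{10\Lambda}]$, depending only on $\Omega$, such that
\begin{equation}\label{eq-adm}
B\big(y+\Lambda\rho^2\nu(y),\rho\big)\ \text{ is admissible for all }y\in\partial\Omega,\ 0<\rho\le r_0.
\end{equation}
Indeed, smoothness of $\partial\Omega$ gives $C_\Omega\ge1$ with $|(x-y)\cdot\nu(x)|\le C_\Omega|x-y|^2$ for $x,y\in\partial\Omega$. Take $\Lambda=8C_\Omega$, and let $a$ be the center of the ball in \eqref{eq-adm}. If $x\in\partial\Omega$ lies in this ball and $r_0$ is small, then $|x-y|\le2\rho$ and $\nu(x)\cdot\nu(y)\ge\frac12$. So $(x-a)\cdot\nu(x)\le4C_\Omega\rho^2-\frac12\Lambda\rho^2=0$.

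We can now prove the lower bound.

\begin{prop}\label{prop-lower}
Let $u$ solve \eqref{eq-sub}, let $S=\{x_1,\dots,x_m\}\subset\Omega$, and put $d=\dist(\cdot,S)$. For $0<r\le r_0$,
\[
N\int_\Omega F_\tau(u)\log^+\frac r{2d}\le(1+Cr)\int_{\{d<2r\}}e(u)+Cm^2\int_{\{d<2r\}}F_\tau(u),
\]
where $C$ depends only on $N$ and $\Omega$.
\end{prop}

\begin{proof}
\emph{Step 1: good radii.} Let $\mathcal D$ consist of the numbers $|x_i-x_j|$, $i\ne j$, and $\dist(x_i,\partial\Omega)$. It has at most $m^2$ elements. Let $\mathcal G$ be the set of $\rho\in(0,r)$ which lie in none of the intervals $[\delta/10,10\delta]$, $\delta\in\mathcal D$. Then $\mathcal G$ is a finite union of open intervals, and
\begin{equation}\label{eq-bad}
\int_{(0,r)\setminus\mathcal G}\frac{d\rho}\rho\le m^2\log100.
\end{equation}

Let $\rho\in\mathcal G$. Each element of $\mathcal D$ is either less than $\rho/10$ or greater than $10\rho$. Hence $|x_i-x_j|<\rho/10$ is an equivalence relation on $S$. Let $\mathcal I(\rho)$ consist of the least index from each class. For $i\in\mathcal I(\rho)$ put
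\[
a_i(\rho)=\begin{cases}x_i&\text{if }\dist(x_i,\partial\Omega)>10\rho,\\ y_i+\Lambda\rho^2\nu(y_i)&\text{if }\dist(x_i,\partial\Omega)<\rho/10,\end{cases}
\]
where $y_i$ is a fixed point of $\partial\Omega$ nearest to $x_i$. The balls $B_i(\rho)=B(a_i(\rho),\rho)$ are admissible.

We have $|a_i(\rho)-x_i|\le\rho/5$. So the points in the class of $x_i$ lie within $3\rho/10$ of $a_i(\rho)$, and all other points of $S$ are at distance more than $9\rho$ from $a_i(\rho)$. Therefore the balls $B_i(\rho)$ have disjoint closures, they cover $\{d<\rho/2\}$, and
\begin{equation}\label{eq-sphere}
\rho/2<d<2\rho\qquad\text{on }\partial B_i(\rho).
\end{equation}
Since $F_\tau\ge0$, \eqref{eq-poho} gives
\begin{equation}\label{eq-one}
\frac N\rho\int_{\{d<\rho/2\}}F_\tau(u)\le\sum_{i\in\mathcal I(\rho)}\int_{\partial B_i(\rho)}e(u)\,dS\qquad\text{for }\rho\in\mathcal G.
\end{equation}

\emph{Step 2: integration in $\rho$.} On a component $J$ of $\mathcal G$, the set $\mathcal I(\rho)$ and the alternative in the definition of $a_i$ do not change. Moreover $|a_i'(\rho)|\le2\Lambda r\le\frac15$. So the balls $B_i(\rho)$ increase strictly with $\rho\in J$. The map $(\rho,\omega)\mapsto a_i(\rho)+\rho\omega$ is therefore injective on $J\times S^{N-1}$, and its Jacobian is
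\[
\rho^{N-1}\big(1+a_i'(\rho)\cdot\omega\big)\ge(1-2\Lambda r)\rho^{N-1}.
\]
For a fixed $J$, the images belonging to different $i$ are disjoint, because the balls increase and are disjoint at each radius. If $\rho'<\rho$ lie in different components, then $\rho'<\rho/100$. So images belonging to different components are disjoint by \eqref{eq-sphere}. All images lie in $\{d<2r\}$. Integrating \eqref{eq-one} over $\mathcal G$, we obtain
\[
N\int_{\mathcal G}\int_{\{d<\rho/2\}}F_\tau(u)\,dx\,\frac{d\rho}\rho\le\frac1{1-2\Lambda r}\int_{\{d<2r\}}e(u).
\]
If $\mathcal G$ is replaced by $(0,r)$, the left side becomes $N\int_\Omega F_\tau(u)\log^+\frac r{2d}$ by Fubini's theorem. By \eqref{eq-bad}, this replacement adds at most $Nm^2\log100\int_{\{d<2r\}}F_\tau(u)$.
\end{proof}

\section{Completion of the proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
We continue in the setting of Section 3. Apply Proposition \ref{prop-lower} to $u_n$ with $S=S_n$ and $r=Q_n$. By \eqref{eq-bounded}, $Cr\int e(u_n)\le CQ_n$. Using Proposition \ref{prop-upper} for the other terms, we get
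\[
N\int_{\Sigma_n}F_n(u_n)\log\frac{Q_n}{2d_n}\le\frac1{N'}\int_{\Sigma_n}u_nf_n(u_n)+CQ_n.
\]
By \eqref{eq-pointwise}, for large $n$,
\[
N\log\frac{Q_n}{2d_n}\ge\log F_n(u_n)-C\log\frac1{Q_n}\qquad\text{on }\Sigma_n.
\]
The last claim of Lemma \ref{lem-high} now yields \eqref{eq-goal}.

Fix $M>0$. For large $n$ we have $L_n\ge t_M$ and $\tau_n\ge t_M$, so Lemma \ref{lem-f}(iii) applies on $\Sigma_n''$. On $\Sigma_n'$ we have $F_n(u_n)\log F_n(u_n)\ge0$. By Lemma \ref{lem-high}, the left side of \eqref{eq-goal} is therefore at least
\[
M\int_{\Sigma_n''}|f_n(u_n)|-\int_{\Sigma_n'}u_nf_n(u_n)=(M+o(1))Q_n.
\]
Since $Q_n>0$, we obtain $M\le C$, where $C$ is the constant in \eqref{eq-goal}. This is absurd, because $M$ is arbitrary.

Hence $\{u_n\}$ is bounded in $L^\infty(\Omega)$. For large $n$ we then have $|u_n|\le\tau_n$, so $u_n$ solves \eqref{eq-main}. Compactness in $C^1(\overline\Omega)$ follows from (P2).
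\end{proof}

Arguing by contradiction, we obtain the following form of Theorem \ref{thm-bound}.
\begin{itemize}
\item[($*$)] For every $E$ there is $\tau(E)<\infty$ with this property. If $\tau\ge\tau(E)$ and $u$ solves \eqref{eq-sub} with $I_\tau(u)\le E$, then $u$ solves \eqref{eq-main} and $I(u)=I_\tau(u)$.
\end{itemize}

We turn to the minimax construction, in which $\tau$ is finite. Let $P=\{u\in W:u\ge0\}$ and $\cP=P\cup(-P)$. The following lemma is proved in Appendix B.

\begin{lem}\label{lem-deform}
Let $\tau<\infty$ and $c>0$. Suppose that \eqref{eq-sub} has no sign-changing solution with $I_\tau(u)=c$. Then there are $\ep>0$ and an odd continuous map $\eta:W\to W$ such that:
\begin{itemize}
\item[(i)] $\eta(\cP)\subset\cP$, and $\eta(u)=u$ if $I_\tau(u)\le0$;
\item[(ii)] if $I_\tau(u)\le c+\ep$, then $\eta(u)\in\cP$ or $I_\tau(\eta(u))\le c-\ep$.
\end{itemize}
\end{lem}

For $k\ge2$ fix a $k$-dimensional subspace $X_k\subset W$. Let $\Gamma_k$ be the set of odd continuous maps $h:X_k\to W$ for which there is $\sigma>0$ such that $h(x)=\sigma x$ whenever $\|x\|$ is large. Define
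\[
c_k(\tau)=\inf_{h\in\Gamma_k}\sup\{I_\tau(h(x)):x\in X_k,\ h(x)\notin\cP\}.
\]

\begin{lem}\label{lem-minimax}
The numbers $c_k(\tau)$ are finite and have the following properties.
\begin{itemize}
\item[(i)] $c_k(\tau)\le C_k$, where $C_k$ is independent of $\tau$.
\item[(ii)] For fixed $\tau$, $c_k(\tau)\to\infty$ as $k\to\infty$.
\item[(iii)] If $c_k(\tau)>0$, then \eqref{eq-sub} has a sign-changing solution with energy $c_k(\tau)$.
\item[(iv)] For fixed $k$, the function $c_k$ is continuous on $[t_0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem-f}(ii), $I_\tau(u)\le\frac1N\|u\|^N-\|u\|_{N+1}^{N+1}+C$. On $X_k$ the right side is bounded above and tends to $-\infty$ at infinity. Take $h$ to be the inclusion.

(ii) Let $\{\ell_j\}$ be a dense sequence in $W^*$ with $\ell_1(u)=\int_\Omega u$. Put $Z_k=\bigcap_{j<k}\ker\ell_j$. Every nonzero element of $Z_k$ changes sign. Let $h\in\Gamma_k$ and $\rho>0$. The set $\{x\in X_k:\|h(x)\|<\rho\}$ is a bounded symmetric open neighborhood of $0$. By the Borsuk--Ulam theorem, the odd map $x\mapsto(\ell_j(h(x)))_{j<k}$ vanishes somewhere on its boundary. Hence
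\[
c_k(\tau)\ge\frac{\rho^N}N-\sup\Big\{\int_\Omega F_\tau(u):u\in Z_k,\ \|u\|=\rho\Big\}.
\]
A bounded sequence $u_k\in Z_k$ converges weakly to $0$. So by \eqref{eq-weak} the supremum is finite and tends to $0$ as $k\to\infty$. Since $\rho$ is arbitrary, (ii) follows.

(iii) Suppose not, and apply Lemma \ref{lem-deform} with $c=c_k(\tau)$. Choose $h\in\Gamma_k$ for which the supremum is at most $c+\ep$. Since $I_\tau\le0$ on $X_k$ outside a ball, $\eta\circ h\in\Gamma_k$. If $\eta(h(x))\notin\cP$, then $h(x)\notin\cP$, and so $I_\tau(\eta(h(x)))\le c-\ep$. This contradicts the definition of $c$.

(iv) Fix $\tau$. We claim that there is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, which has the following property. For each $\delta\in(0,1)$ and all $\tau'$ close enough to $\tau$,
\begin{equation}\label{eq-scale}
(1+\delta)^NF_{\tau'}(t)\le F_\tau((1+\delta)t)+\omega(\delta)\qquad\text{for all }t\ge0,
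\end{equation}
and the same holds with $\tau$ and $\tau'$ exchanged.

Indeed, for $t\ge\tau$ we have $\log F_\tau(t)=a_\tau+b_\tau t^{1+1/N}$, where $a_\tau$ and $b_\tau>0$ are continuous in $\tau$. Fix $T\ge\tau+1$ with $b_\tau T\ge4N$. For $t\ge T$ and $\tau'$ close to $\tau$,
\[
\log F_\tau((1+\delta)t)-\log F_{\tau'}(t)\ge(\delta b_\tau-|b_\tau-b_{\tau'}|)t^{1+1/N}-|a_\tau-a_{\tau'}|\ge N\delta,
\]
and likewise with $\tau$ and $\tau'$ exchanged. For $t\le T$ the claim follows from the uniform continuity of $(\tau',t)\mapsto F_{\tau'}(t)$ on compact sets.

By \eqref{eq-scale}, $(1+\delta)^NI_{\tau'}(u)\ge I_\tau((1+\delta)u)-\omega(\delta)|\Omega|$. Both $\Gamma_k$ and $\cP$ are invariant under multiplication by positive numbers. Hence
\[
(1+\delta)^Nc_k(\tau')\ge c_k(\tau)-\omega(\delta)|\Omega|,
\]
and the same holds with $\tau$ and $\tau'$ exchanged. Let $\tau'\to\tau$ and then $\delta\to0$.
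\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that, for some $E>0$, every sign-changing solution of \eqref{eq-main} has energy less than $E$. Put $\tau_1=\tau(E)$. By ($*$) and Lemma \ref{lem-minimax}(iii),
\[
c_k(\tau)\ne E\qquad\text{for all }k\ge2\text{ and all }\tau\ge\tau_1.
\]
By Lemma \ref{lem-minimax}(ii) we can fix $k$ with $c_k(\tau_1)>E$. Parts (iv) and (i) of that lemma then give
\[
E<c_k(\tau)\le C_k\qquad\text{for all }\tau\ge\tau_1.
\]
Take $\tau\ge\max\{\tau_1,\tau(C_k)\}$. Problem \eqref{eq-sub} has a sign-changing solution $u$ with $I_\tau(u)=c_k(\tau)$. By ($*$), $u$ solves \eqref{eq-main} and $I(u)>E$, a contradiction.

So the energies of the sign-changing solutions of \eqref{eq-main} are unbounded. The hypotheses were verified for \eqref{eq-model} in Section 2.1.
\end{proof}

\begin{rem}\label{rem-sharp}
Condition (f2) cannot be dropped from Theorem \ref{thm-bound}, nor weakened to the existence of a finite positive limit. Let $N=2$, let $\Omega$ be a disc, and let $f$ be given by \eqref{eq-model} with $0<\beta\le1$. The limit in (f2) is $\frac12$ if $\beta=1$ and $0$ otherwise. By \cite{AY2}, we can fix $\lambda\in(0,\lambda_1)$ so small that \eqref{eq-main} has no radial sign-changing solution.

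Lemmas \ref{lem-deform} and \ref{lem-minimax} use only (f0) and (f1), and their proofs apply unchanged in the space of radial functions. Since $\lambda<\lambda_1$, the functional $I_\tau$ has a positive lower bound on a small sphere, so $0<c_2(\tau)\le C_2$. Thus \eqref{eq-sub} has radial sign-changing solutions $u_\tau$ with bounded energy. None of them solves \eqref{eq-main}, so $\|u_\tau\|_\infty>\tau\to\infty$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem-points}}

In this appendix we write $f,F,G$ for $f_\tau,F_\tau,G_\tau$. All constants are independent of $u$ and $\tau$. Test the equation with $\varphi\,T_\delta(u)/\delta$, where $0\le\varphi\in C_c^\infty(\R^N)$, and let $\delta\to0$. This gives
\begin{equation}\label{eq-kato}
-\Delta_N|u|\le|f(u)|\qquad\text{weakly in }\R^N.
\end{equation}
Define a continuous function on $\R^N$ by
\[
\Theta(x)=F\big(\max\{|u(x)|,t_0\}\big)^{1/N}.
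\]
Then $F(u)\le\Theta^N$, and $\Theta$ takes its minimum value at every point outside $\Omega$.

\smallskip
\emph{Step 1.} We claim that there are $t_1\ge2t_0$ and $c_0>0$ with the following property. If $|u(x)|\ge t_1$ and
\begin{equation}\label{eq-doubling}
\Theta\le2\Theta(x)\qquad\text{on }B(x,1/\Theta(x)),
\end{equation}
then
\begin{equation}\label{eq-quantum}
\int_{B(x,1/(2\Theta(x)))}uf(u)\ge c_0.
\end{equation}

Put $\gamma=|u(x)|$, $g=G(\gamma)\ge1$ and $\mu=1/(g\Theta(x))$. Then
\[
\mu^Ng^{N-1}f(\gamma)=1.
\]
On the ball in \eqref{eq-doubling} we have $F(u)\le2^NF(\gamma)$. By Lemma \ref{lem-f}(i), $(\log F)'\ge g/C$ on $[\gamma,\infty)$. Hence $|u|\le\gamma+C_1/g$ on this ball, for some constant $C_1$. If $t_1\ge C_1$, then $|u|\le2\gamma$ there. Since $f=FG$, Lemma \ref{lem-f} then gives $|f(u)|\le Cf(\gamma)$ on this ball.

Consider
\[
z(y)=C_1+g\big(\gamma-|u(x+\mu y)|\big),\qquad y\in B(0,1).
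\]
We have $z\ge0$ and $z(0)=C_1$. By \eqref{eq-kato},
\[
-\Delta_Nz\ge-C\mu^Ng^{N-1}f(\gamma)=-C.
\]
By (P3), $\int_{B(0,1/2)}z\le C$. So there is a constant $C_2$ such that $|u|\ge\gamma-C_2/g$ on a subset of $B(x,\mu/2)$ of measure at least $c\mu^N$.

If $t_1\ge2C_2$, then $|u|\ge\gamma/2\ge t_0$ on this subset. There Lemma \ref{lem-f}(i) gives $G(|u|)\ge g/C$. It also gives $G\le Cg$ on $[t_0,\gamma]$, and hence $F(u)\ge e^{-CC_2}F(\gamma)$ on the subset. Thus $uf(u)\ge c\gamma f(\gamma)$ there. Since $uf(u)\ge0$ everywhere and $\mu\le1/\Theta(x)$, the integral in \eqref{eq-quantum} is at least
\[
c\gamma f(\gamma)\mu^N=c\gamma g^{1-N}\ge c_0.
\]
The last inequality uses $g\le C\gamma^{1/(N-1)}$.

\smallskip
\emph{Step 2.} By Lemma \ref{lem-f}(ii) we can fix $A\ge2$, independent of $\tau$, with $A\ge F(t_1)^{1/N}\operatorname{diam}\Omega$. Let $x_1\in\Omega$ be a maximum point of $|u|$. It satisfies \eqref{eq-doubling}.

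Suppose that $x_1,\dots,x_j$ have been chosen, and let $d_j$ be the distance to this set. If $\Theta d_j\le A$ on $\overline\Omega$, we stop. Otherwise let $x_{j+1}$ maximize $\Theta d_j$ over $\overline\Omega$. By the choice of $A$ we have $|u(x_{j+1})|>t_1$, so $x_{j+1}\in\Omega$. On $B(x_{j+1},1/\Theta(x_{j+1}))$ we have $d_j\ge\frac12d_j(x_{j+1})$. Hence $x_{j+1}$ satisfies \eqref{eq-doubling}, and therefore \eqref{eq-quantum}.

Put $r_j=1/\Theta(x_j)$. For $i<j$ we have $|x_i-x_j|>Ar_j\ge2r_j$. We also have $|x_i-x_j|\ge r_i$. Otherwise \eqref{eq-doubling} at $x_i$ would give $r_j\ge r_i/2$, and then $|x_i-x_j|>r_i$ after all. So the balls $B(x_j,r_j/2)$ are disjoint.

Since $\int_\Omega uf(u)=\|u\|^N$, the process stops with at most $1+\|u\|^N/c_0$ points. For the resulting set $S$ we have $F(u)\dist(\cdot,S)^N\le A^N$ in $\Omega$. \qed

\section{A deformation argument}

We prove Lemma \ref{lem-deform}. Here $\tau<\infty$ is fixed, and constants may depend on it. For $u\ne0$ let $Y(u)=P$ if $u\in P$, let $Y(u)=-P$ if $u\in-P$, and let $Y(u)=W$ otherwise. Put
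\[
s(u)=\sup\{\langle I_\tau'(u),u-v\rangle:v\in Y(u),\ \|u-v\|\le1\}.
\]

\emph{Step 1: if $I_\tau(u_j)\to c$ and $s(u_j)\to0$, then a subsequence converges to a solution of \eqref{eq-sub}.}
We may assume that $Y(u_j)=Y$ does not depend on $j$. Since $Y$ is convex,
\[
\langle I_\tau'(u_j),u_j-v\rangle\le s(u_j)(1+\|u_j-v\|)\qquad\text{for all }v\in Y.
\]
The choice $v=2u_j$ gives $\int_\Omega u_jf_\tau(u_j)\le\|u_j\|^N+o(1)(1+\|u_j\|)$. By Lemma \ref{lem-f}(ii), $\{u_j\}$ is bounded. So along a subsequence $u_j\rightharpoonup u\in Y$. The choice $v=u$, together with \eqref{eq-weak} and \eqref{eq-mono}, gives $u_j\to u$ in $W$. Hence $\langle I_\tau'(u),u-v\rangle\le0$ for all $v\in Y$.

Now let $v$ solve $-\Delta_Nv=f_\tau(u)$. By (f0) and (P2), $v\in Y$. For this $v$, the last inequality and \eqref{eq-mono} give $u=v$. So $u$ is a solution.

In particular, the set $\cK$ of solutions with energy $c$ is compact. By hypothesis $\cK=\cK^+\cup(-\cK^+)$ with $\cK^+\subset P\setminus\{0\}$. By (P3) with $A=0$, applied on small balls, the elements of $\cK^+$ are positive in $\Omega$.

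\smallskip
\emph{Step 2: a neighborhood of $\cK$ can be pushed into $\cP$.}
As $\dist(u,\cK^+)\to0$ we have $\|u^-\|\to0$ and $|\{u<0\}|\to0$. For $\theta\in[0,1]$ and $\|u^-\|$ small, Lemma \ref{lem-f}(ii), H\"older's inequality and (P1) give
\begin{align*}
\frac d{d\theta}I_\tau(u^+-\theta u^-)&\ge\theta^{N-1}\Big(\|u^-\|^N-C\int_\Omega(u^-)^Ne^{C(u^-)^{N'}}\Big)\\
&\ge\theta^{N-1}\|u^-\|^N\big(1-C|\{u<0\}|^{1/3}\big).
\end{align*}
So there is $\delta>0$ such that the set $\mathcal N=\{u:\dist(u,\cK^+)\le4\delta\}$ has the following properties. It is disjoint from $-\mathcal N$, from $-P$ and from $\{I_\tau\le0\}$. Moreover $I_\tau(u^+-\theta u^-)\le I_\tau(u)$ for all $u\in\mathcal N$ and $\theta\in[0,1]$.

For $u\in\mathcal N$ define
\[
R(u)=u^+-\big(\delta^{-1}\dist(u,\cK^+)-3\big)^+u^-.
\]
Put $R(u)=-R(-u)$ on $-\mathcal N$, and $R(u)=u$ elsewhere. Then $R$ is odd and continuous, $I_\tau\circ R\le I_\tau$, and $R$ is the identity on $\cP$ and on $\{I_\tau\le0\}$. Also $R(u)\in\cP$ whenever $\dist(u,\cK)\le3\delta$. If $\cK$ is empty, we take $\delta=1$ and $R=\mathrm{id}$, and read $\dist(u,\cK)$ as $\infty$.

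\smallskip
\emph{Step 3: a descending flow which preserves the cones.}
By Step 1 there are $b>0$ and $\ep_0\in(0,c/2)$ such that $s>b$ on the open set
\[
\mathcal A=\{u:|I_\tau(u)-c|<2\ep_0,\ \dist(u,\cK)>\delta\}.
\]
The cones $\pm P$ are closed and meet only at $0\notin\mathcal A$. So each point of $\mathcal A$ has a neighborhood on which one fixed $v\in W$ satisfies
\[
\langle I_\tau'(u),u-v\rangle>b,\qquad\|u-v\|<2,\qquad v\in Y(u).
\]
These conditions are convex in $v$. A locally Lipschitz partition of unity therefore gives a locally Lipschitz map $V:\mathcal A\to W$ such that $v=V(u)$ satisfies them for every $u\in\mathcal A$. Replacing $V(u)$ by $\frac12(V(u)-V(-u))$, we may assume that $V$ is odd.

Let $\chi:W\to[0,1]$ be even and locally Lipschitz, with support in $\mathcal A$, and with $\chi(u)=1$ whenever $|I_\tau(u)-c|\le\ep_0$ and $\dist(u,\cK)\ge2\delta$. Let $\Phi_t$ be the flow of the vector field $\chi(u)(V(u)-u)$. It is globally defined and odd, its speed is at most $2$, and it does not increase $I_\tau$.

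For $u\in\pm P$ and $0\le\theta\le1$ we have $u+\theta\chi(u)(V(u)-u)\in\pm P$. A closed set with this property is forward invariant under the flow of a locally Lipschitz field \cite{B}. So $\Phi_t(\pm P)\subset\pm P$ for $t\ge0$.

Put $T=\delta/2$, $\ep=\min\{\ep_0,bT/2\}$ and $\eta=R\circ\Phi_T$. Property (i) is clear. For (ii), suppose that $I_\tau(u)\le c+\ep$ and $I_\tau(\eta(u))>c-\ep$. Then $|I_\tau(\Phi_t(u))-c|\le\ep$ for all $t\in[0,T]$. If $\chi$ were equal to $1$ along this trajectory, the energy would drop by at least $bT\ge2\ep$, which is impossible. So $\dist(\Phi_t(u),\cK)<2\delta$ for some $t\in[0,T]$. Hence $\dist(\Phi_T(u),\cK)<3\delta$, and $\eta(u)\in\cP$. \qed

\section{Local Pohozaev inequality}

\begin{lem}\label{lem-poho}
Let $u$ solve \eqref{eq-sub}, and let $e(u)$ be given by \eqref{eq-e}. Then \eqref{eq-poho} holds for every admissible ball $B=B(a,\rho)$.
\end{lem}

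\begin{proof}
Consider the matrix field
\[
\mathcal T=|\nabla u|^{N-2}\nabla u\otimes\nabla u-\Big(\frac1N|\nabla u|^N-F_\tau(u)\Big)\mathrm{Id}.
\]
The Pucci--Serrin identity states that
\[
\int_\Omega\mathcal T:DX=\frac1{N'}\int_{\partial\Omega}|\nabla u|^N\,X\cdot\nu\,dS\qquad\text{for all }X\in C^1(\overline\Omega;\R^N).
\]
Degiovanni, Musesti and Squassina \cite{DMS} proved it for solutions of the Dirichlet problem which are only of class $C^1(\overline\Omega)$. Note that $\operatorname{tr}\mathcal T=NF_\tau(u)$, and that $\mathcal T\omega\cdot\omega\le e(u)$ for every unit vector $\omega$.

Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\rho-\delta]$ and $\zeta=0$ on $[\rho,\infty)$. Take $X=\zeta(|x-a|)(x-a)$. The boundary integral is nonpositive because $B$ is admissible. With $\omega=(x-a)/|x-a|$ we have
\[
\mathcal T:DX=N\zeta F_\tau(u)+|x-a|\,\zeta'\,\mathcal T\omega\cdot\omega.
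\]
Hence
\[
N\int_\Omega\zeta(|x-a|)F_\tau(u)\le\rho\int_{\rho-\delta}^\rho|\zeta'(t)|\int_{\partial B(a,t)}e(u)\,dS\,dt.
\]
The function $e(u)$ is bounded and upper semicontinuous on $\R^N$. So by Fatou's lemma,
\[
\limsup_{t\to\rho}\int_{\partial B(a,t)}e(u)\,dS\le\int_{\partial B}e(u)\,dS.
\]
Since $\int|\zeta'|=1$, letting $\delta\to0$ proves \eqref{eq-poho}.
\end{proof}

\end{document}
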